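\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{claim}{Claim}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{question}{\textbf{Question}}
\newtheorem*{conjecture}{\textbf{Conjecture}}
\numberwithin{equation}{section}

\newcommand{\ind}{\mathrel{\ooalign{\hfil$\vert$\hfil\cr\raisebox{-.6ex}{$\smile$}\cr}}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\Th}{Th}

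\begin{document}
\title{The Strong Taylor Conjecture for Stable Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{chromatic number; stable graphs; simple theories; shift graphs; Taylor's conjecture}
\subjclass[2020]{03C45; 05C15; 03E35}

\begin{abstract}
We prove the strong Taylor conjecture for all stable graphs: if $G$ is stable and $\chi(G)$ is uncountable, then for some $n$ every finite subgraph of the shift graph $\Sh_n(\omega)$ occurs in $G$. When $\chi(G)>\mu\geq\aleph_0$ and $|G|\leq\beth_k(\mu)$, one can take $n\leq k$. For graphs with a simple theory the conclusion follows from $\chi(G)>\beth_2(\aleph_0)$, while the conjecture itself is independent of ZFC, relative to an $\omega$-Erd\H{o}s cardinal. For NIP graphs no lower bound on $\chi(G)$ suffices.
\end{abstract}

\maketitle

\section{Introduction}
Which finite graphs must appear in a graph $G$ whose chromatic number $\chi(G)$ is uncountable? The basic examples come from Erd\H{o}s and Hajnal \cite{EH}. For $n\geq 1$ and a linear order $I$, the vertices of the \emph{shift graph} $\Sh_n(I)$ are the increasing $n$-tuples from $I$, and $(i_0,\dots,i_{n-1})$ is joined to $(i_1,\dots,i_n)$ whenever $i_0<\dots<i_n$. The chromatic number of $\Sh_n(I)$ grows without bound with $|I|$, although its finite subgraphs are the same for all infinite $I$. Taylor \cite{Tay} and Erd\H{o}s, Hajnal and Shelah \cite[Problem 2]{EHS} suggested that these examples are unavoidable.

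\begin{conjecture}[Strong Taylor Conjecture]
If $\chi(G)>\aleph_0$ then, for some $n$, every finite subgraph of $\Sh_n(\omega)$ is isomorphic to a subgraph of $G$.
\end{conjecture}

Write $\sh(G)$ for the least such $n$, and put $\sh(G)=\infty$ if there is none. Hajnal and Komj\'ath \cite{HK} showed that the conjecture is false in general. Halevi, Kaplan and Shelah \cite{HKS1} proved it for $\omega$-stable graphs. They also obtained $\sh(G)<\infty$ for superstable $G$ with $\chi(G)>2^{\aleph_0}$, and for $G$ interpretable in a stationary stable theory with $\chi(G)>\beth_2(\aleph_0)$. They asked what happens for arbitrary stable graphs, whether $\chi(G)>\aleph_0$ is always enough, and whether stability can be replaced by simplicity or NIP.

In \cite{HKS2} they proved that $\sh(G)<\infty$ for every stable $G$ with $\chi(G)>\beth_2(\aleph_0)$. To our knowledge this is the best general bound so far. In \cite{HKS3} they showed that $\sh(G)=1$ if $\Th(G)$ is simple, $|G|\leq 2^\mu$ and $\chi(G)>\mu\geq\aleph_0$, and asked for a corresponding statement about higher shift graphs in the stable case.

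Here we prove the conjecture for all stable graphs and determine its status for the two wider classes. Throughout, a graph is called stable, simple or NIP if its first order theory is.

\begin{theorem*}
Let $G$ be a graph. If
\begin{enumerate}
\item $G$ is stable and $\chi(G)>\aleph_0$, or
\item $G$ is simple and $\chi(G)>\beth_2(\aleph_0)$,
\end{enumerate}
then $\sh(G)<\infty$.

Furthermore, if $\mu$ is infinite, $\chi(G)>\mu$ and $|G|\leq\beth_k(\mu)$ with $1\leq k<\omega$, then $\sh(G)\leq k$ when $G$ is stable, and $\sh(G)\leq 2k-1$ when $G$ is simple.
\end{theorem*}

Item (1) is Theorem \ref{T:stable} and item (2) is Theorem \ref{T:simple}. The last statement is Theorem \ref{T:quant}; it answers \cite[Question 1.1]{HKS3}, without GCH. The next theorem shows that stability is needed in (1).

\begin{theorem*}
\leavevmode
\begin{enumerate}
\item If there is an $\omega$-Erd\H{o}s cardinal, then some simple graph $G$ has $\chi(G)=2^{\aleph_0}$ and $\sh(G)=\infty$. If there is none and $\mathbf V=\mathbf L$, then the strong Taylor conjecture holds for all simple graphs.
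\item There are NIP graphs $G$ of arbitrarily large chromatic number, with a stable edge relation, such that $\sh(G)=\infty$.
\end{enumerate}
\end{theorem*}

These are Theorems \ref{T:erdos}, \ref{T:L} and \ref{T:NIP}.

Our starting point is an idea from \cite{HKS3}: in a suitable expansion of $G$, Skolem hulls are independent over their intersections. We attach a \emph{depth} to a pair of conjugate hulls and show that a pair of finite depth can be amalgamated along a shift graph. A coloring from \cite{HKS1} separates all pairs of infinite depth using $\beth_2(\aleph_0)$ colors. In the stable case we then remove both exponentials. One is removed by definability of types, and the other by an approximation result, Proposition \ref{P:fg}. We do not use \cite{HKS2}.

We leave the following open.
\begin{question}
\leavevmode
\begin{enumerate}
\item Does ZFC prove that $\sh(G)<\infty$ for simple $G$ with $\chi(G)>2^{\aleph_0}$?
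\item If $G$ is stable of finite $\mathrm U$-rank $r$ and $\chi(G)>\aleph_0$, is $\sh(G)\leq r$? For $\omega$-stable $G$ and $r\leq 2$ this is in \cite{HKS1}.
\end{enumerate}
\end{question}

\section{Notation and Preliminaries}
We use the basic theory of forking in stable and simple theories as in \cite{TZ}, including the independence theorem over models. Subgraphs need not be induced. Note that $\sh(G)$ depends only on $\Th(G)$. As usual, $\beth_0(\mu)=\mu$ and $\beth_{k+1}(\mu)=2^{\beth_k(\mu)}$.

For a nonempty finite sequence $s$, let $s^-$ be $s$ without its last entry and $s^+$ be $s$ without its first entry. If $|s|\geq2$, let $s^\circ$ be $s$ without both. The edges of $\Sh_n(\omega)$ are thus the pairs $\{s^-,s^+\}$ with $s$ increasing of length $n+1$.

\begin{fact}[{\cite[Proposition 3.2]{HKS1}}]\label{F:hom}
If there is a graph homomorphism $\Sh_m(\omega)\to G$, then $\sh(G)\leq m$.
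\end{fact}

\begin{fact}[{\cite{EH}, see \cite[Fact 2.6]{HKS1}}]\label{F:EH}
For $n\geq1$ and infinite $\mu$ we have $\chi(\Sh_n(\beth_{n-1}(\mu)^+))>\mu$.
\end{fact}

A \emph{coloring} of a binary relation $D$ is a function taking different values at $x$ and $y$ whenever $D(x,y)$. We write $\chi(D)\leq\mu$ if there is one with at most $\mu$ values. The next lemma is the argument used in \cite{EH} to color shift graphs.

\begin{lemma}\label{L:log}
Let $\mu$ be infinite and let $D$ be a relation on $Y$ with $\chi(D)\leq 2^\mu$. Suppose that $u,v:X\to Y$ satisfy $D(u(x),v(x))$ for all $x\in X$. Then the relation $v(x)=u(x')$ on $X$ has a coloring with $\mu$ colors.
\end{lemma}
\begin{proof}
Let $f:Y\to\{0,1\}^\mu$ color $D$. Give $x$ the color $(i,f(v(x))(i))$, where $i$ is the first place at which $f(u(x))$ and $f(v(x))$ differ. If $x$ and $x'$ both have color $(i,\epsilon)$, then $f(v(x))(i)=\epsilon\neq f(u(x'))(i)$.
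\end{proof}

The following is a variant of the $2$-coloring of glued shift graphs in \cite[Section 3.2]{HKS1}.

\begin{lemma}\label{L:bip}
Let $Z$ be the set of sequences $(z_n)_{n<\omega}$ in which $z_n$ is an injective $(n+1)$-tuple from a given set. The relation on $Z$ given by ``$z'_n(i)=z_n(i+1)$ for all $i<n<\omega$'' has a coloring with two colors.
\end{lemma}
\begin{proof}
Consider a closed walk from $z$ with $p$ forward and $q$ backward steps, and let $\ell=p+q$. Along the walk, the entry $z_{2\ell}(\ell)$ moves from position $\ell$ to position $\ell-p+q$. By injectivity $p=q$, so there is no closed walk of odd length.
\end{proof}

We also need a standard property of independent systems; compare \cite[Lemma 3.1]{HKS3}.

\begin{lemma}\label{L:system}
Work in a simple theory. Let $(X_i)_{i\in I}$ be sets indexed by a well-order, and write $X_J=\bigcup_{i\in J}X_i$. Suppose that for each $i$ we are given $P(i)\subseteq I_{<i}$ with $X_i\ind_{X_{P(i)}}X_{I_{<i}}$. Call $J\subseteq I$ closed if $P(i)\subseteq J$ for all $i\in J$. Then $X_J\ind_{X_{J\cap K}}X_K$ for all closed $J$ and $K$.
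\end{lemma}
\begin{proof}
Use induction on the order type of $J\cup K$. Limit stages follow from finite character. Suppose $i=\max(J\cup K)$, say $i\in J$, and let $J'=J\setminus\{i\}$ and $K'=K\setminus\{i\}$. Base monotonicity gives $X_i\ind_{X_{J'}}X_{K'}$. By induction and transitivity, $X_J\ind_{X_{J'\cap K'}}X_{K'}$. If $i\notin K$ we are done, and if $i\in K$ we move $X_i$ into the base.
\end{proof}

\section{Links and Shift Graphs}\label{S:links}
In this section $G$ is an infinite simple graph with edge relation $E$. We isolate a configuration that yields a homomorphism from a shift graph into a model of $\Th(G)$.

\subsection{Links and Their Depth}
Fix a well-order $<$ of $G$. By local character there are functions $F_n:G\to G$, for $n<\omega$, such that $F_n(a)\leq a$ and
\[a\ind_{P(a)}\{b\in G:b<a\},\qquad\text{where }P(a)=\{F_n(a):n<\omega\}\setminus\{a\}.\]
An \emph{admissible expansion} $G^*$ is an expansion of $(G,E,<,(F_n)_n)$ with a constant and with built-in Skolem functions. Any expansion of $G$ by $\mu\geq\aleph_0$ symbols extends to an admissible one whose language $\LL^*$ has size $\mu$.

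Fix such a $G^*$. Let $\UU^*\succ G^*$ be a monster model and $\UU$ its reduct to $\{E\}$. The symbols $\tp^*$ and $\equiv^*$, as well as terms and substructures, refer to $\LL^*$, and $\gen c$ is the substructure generated by $c$. \emph{Independence, unstarred types and elementary maps always refer to the graph language.} Every substructure is an elementary substructure of $\UU^*$, and in particular a model of $\Th(G)$.

Call a substructure \emph{standard} if some automorphism of $\UU^*$ moves it into $G$. The following is essentially contained in the proof of \cite[Proposition 3.2]{HKS3}.

\begin{lemma}\label{L:hull}
If $A$ and $B$ are standard, then $A\ind_{A\cap B}B$.
\end{lemma}
\begin{proof}
Let $a\in A\cup B$ and let $d$ be a finite tuple of elements of $\UU^*$ below $a$. We claim that $d\ind_{P(a)}a$. After applying an automorphism we may assume $a\in G$. Any formula in $\tp(d/P(a)a)$ is then satisfied by a tuple from $G$ below $a$, because $G^*\prec\UU^*$. Hence it does not fork over $P(a)$.

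Now $A\cup B$ is well-ordered by $<$, being the union of two well-ordered sets, and both $A$ and $B$ are closed under $P$. Apply Lemma \ref{L:system}.
\end{proof}

\begin{definition}
A \emph{link} is a pair $(c,c')$ of finite tuples from $\UU^*$ such that $c\equiv^*c'$ and $\tp^*(c)$ is realized in $G^*$. Let $\sigma$ be an automorphism of $\UU^*$ with $\sigma c=c'$. The link has \emph{depth at most $k$} if, for all $x$,
\[x,\sigma x,\dots,\sigma^kx\in\gen c\implies \sigma x=x.\]
It has \emph{infinite depth} if this holds for no $k<\omega$.
\end{definition}

The depth depends only on $\sigma\restriction\gen c$, and hence only on $\tp^*(c,c')$. If $\sigma x\neq x$, then the sequence $(\sigma^ix)_i$ is strictly monotone, so it has no repetitions.

\begin{lemma}\label{L:edge}
If $\chi(G)>|\LL^*|$, then there is a link $(a,b)$ with $a\in G$ and $E(a,b)$.
\end{lemma}
\begin{proof}
Otherwise, by compactness, each $a\in G$ satisfies an $\LL^*$-formula $\theta_a$ which no neighbor of $a$ satisfies. Then $a\mapsto\theta_a$ is a coloring of $G$.
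\end{proof}

\begin{lemma}\label{L:beth2}
Suppose $\LL^*$ is countable and $r<\omega$. The relation ``$(c,c')$ is a link of infinite depth'' on $G^r$ has a coloring with $\beth_2(\aleph_0)$ colors.
\end{lemma}
\begin{proof}
Let $f$ be the $2$-coloring of Lemma \ref{L:bip} for the set $G$, extended arbitrarily to sequences of tuples that need not be injective. There are $2^{\aleph_0}$ arrays $\bar t=(t_{n,i})_{i\leq n<\omega}$ of terms in $r$ variables. Color $c$ by the function $\bar t\mapsto f(\bar t(c))$.

Suppose $(c,\sigma c)$ has infinite depth. For each $n$ choose $x_n\neq\sigma x_n$ and terms with $t_{n,i}(c)=\sigma^ix_n$ for $i\leq n$. Then $t_{n,i}(\sigma c)=\sigma^{i+1}x_n$, so $f(\bar t(c))\neq f(\bar t(\sigma c))$.
\end{proof}

\subsection{Amalgamating a Link of Finite Depth}\label{SS:amalg}
Fix $1\leq k\leq m$, a link $(c,c')$ of depth at most $k$, and an automorphism $\sigma$ of $\UU^*$ with $\sigma c=c'$. For $j\leq m$ put
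\[A_j=\{x: x,\sigma x,\dots,\sigma^{m-j}x\in\gen c\}.\]
These are standard substructures, and $A_m=\gen c$. Let $A_{m+1}$ be any small set containing $\gen c\cup\gen{c'}$. The definitions and Lemma \ref{L:hull} give:
\begin{itemize}
\item[(A1)] $A_{j-1}\cup\sigma A_{j-1}\subseteq A_j$ for $1\leq j\leq m+1$;
\item[(A2)] $A_j\cap\sigma A_j=\sigma A_{j-1}$ and $A_j\ind_{\sigma A_{j-1}}\sigma A_j$ for $1\leq j\leq m$;
\item[(A3)] $A_0=\dots=A_{m-k}$, and $\sigma$ fixes this set pointwise.
\end{itemize}

A \emph{word} is a strictly increasing sequence of natural numbers of length at most $m+1$. A \emph{segment} of a word is a possibly empty run of consecutive entries of it.

\begin{definition}
A \emph{shift system} consists of a well-order $\prec$ of the words and elementary maps $e_s:A_{|s|}\to\UU$, with images $N_s$, such that $e_\emptyset$ is the identity and, for every nonempty word $s$, we have $s^-,s^+\prec s$ and
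\begin{itemize}
\item[(S1)] $e_s\restriction A_{|s|-1}=e_{s^-}$;
\item[(S2)] $e_s\sigma\restriction A_{|s|-1}=e_{s^+}$;
\item[(S3)] $N_s\ind_{N_{s^-}N_{s^+}}\bigcup_{t\prec s}N_t$.
\end{itemize}
\end{definition}

In a shift system $N_t\subseteq N_s$ whenever $t$ is a segment of $s$. Lemma \ref{L:system} applies with $P(s)=\{s^-,s^+\}$, and the closed sets are those closed under taking segments. If $s$ is increasing and $2\leq|s|\leq m+2$, then the common segments of $s^-$ and $s^+$ are the segments of $s^\circ$. Therefore
\begin{equation}\label{E:indep}
N_{s^-}\ind_{N_{s^\circ}}N_{s^+}.
\end{equation}
These remarks also apply to a system constructed only on an initial segment of $\prec$.

\begin{proposition}\label{P:stable-system}
If $G$ is stable and $m=k$, then a shift system exists.
\end{proposition}
\begin{proof}
Well-order the words so that shorter ones come first, and define $e_s$ recursively. Let $j=|s|\geq1$. Conditions (S1) and (S2) ask that $e_s$ extend $e_{s^-}$ on $A_{j-1}$ and $e_{s^+}\sigma^{-1}$ on $\sigma A_{j-1}$. For $j=1$ both maps are the identity of $A_0$.

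For $j\geq2$ both maps agree with $e_{s^\circ}\sigma^{-1}$ on the intersection $\sigma A_{j-2}$ of their domains. The domains are independent over this model by (A2), and the images are independent over $N_{s^\circ}$ by \eqref{E:indep}. By stationarity the union of the two maps is elementary. In either case, extend the union to $A_j$, using nonforking extension to arrange (S3).
\end{proof}

In a simple theory stationarity is not available. We compensate by using longer words, so that the types to be amalgamated live over independent sets.

\begin{proposition}\label{P:simple-system}
If $m=2k-1$, then a shift system exists.
\end{proposition}
\begin{proof}
The words $s$ with $|s|<k$ come first, ordered by length. For these $A_{|s|}=A_0$ by (A3), and we let $e_s$ be the identity.

For $|s|\geq k$, let $W(s)$ be the finite set of words that end with $s$. The \emph{children} of $s$ are the words $s_1,\dots,s_r$ with $s_i^+=s$, listed by their first entries. Order $W(s)$ recursively: first $s$, then $W(s_1),\dots,W(s_r)$. The sets $W(w)$ with $|w|=k$ partition the remaining words. We treat them one at a time, in an order in which the last entry of $w$ does not decrease.

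Fix $w$. For each $t\in W(w)$, the word $t^-$ and its segments have already been treated. For $s\in W(w)$ put $O(s)=\bigcup_{t\in W(s)}N_{t^-}$.

\begin{claim}
If $s\in W(w)$ has children $s_1,\dots,s_r$, then $O(s_1),\dots,O(s_r)$ contain $N_{s^-}$ and are independent over it.
\end{claim}
\begin{proof}
Let $n_i$ be the first entry of $s_i$, and let $J_i$ be the set of segments of the words $t^-$ with $t\in W(s_i)$. Such a $t^-$ has the form $\alpha^\frown n_i{}^\frown s^-$, where $|\alpha|\leq 2k-1-|s|<k$. So a member of $J_i$ of length at least $k$ is either a segment of $s^-$, or has $n_i$ as its largest entry below $\min s$. Hence, for $i\neq l$, every $v\in J_i\cap J_l$ is a segment of $s^-$ or has length less than $k$. In both cases $N_v\subseteq N_{s^-}$. Since $s^-$ belongs to every $J_i$, the claim follows from Lemma \ref{L:system} applied to $J_i$ and $\bigcup_{l\neq i}J_l$.
\end{proof}

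\begin{claim}
For every $s\in W(w)$ there are elementary maps $(e_t)_{t\in W(s)}$ satisfying (S1) for all $t$, (S2) for all $t\neq s$, and
\begin{itemize}
\item[(a)] $N_s\ind_{N_{s^-}}O(s)$;
\item[(b)] $N_t\ind_{N_{t^-}N_{t^+}}O(s)\cup\bigcup\{N_{t'}:t'\in W(s),\ t'\prec t\}$ for $t\neq s$.
\end{itemize}
\end{claim}
\begin{proof}
We use downward induction on $j=|s|$. If $s$ has no children, then $O(s)=N_{s^-}$ and any elementary extension of $e_{s^-}$ to $A_j$ will do.

Otherwise take such a family for each child $s_i$, and let $g_i=e_{s_i}\sigma\restriction A_j$. By (S1) for $s_i$ and (S2) for $s_i^-$, each $g_i$ extends $e_{s^-}$. Applying $e_{s_i}$ to (A2) gives $g_i(A_j)\ind_{N_{s^-}}N_{s_i^-}$. Together with (a) for $s_i$ this yields
\[g_i(A_j)\ind_{N_{s^-}}O(s_i).\]
By the previous claim we may apply the independence theorem repeatedly over the model $N_{s^-}$. We obtain $e_s\supseteq e_{s^-}$ satisfying (a) and such that $e_s(A_j)\equiv_{O(s_i)}g_i(A_j)$ for all $i$, as tuples indexed by $A_j$. Move the $i$-th family by an automorphism of $\UU$ over $O(s_i)$ so that $g_i=e_s$. This gives (S2) for $s_i$.

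Let $Y_i=\bigcup_{t\in W(s_i)}N_t$. For $i=1,\dots,r$ in turn, move the $i$-th family again, now over $O(s_i)N_s$, so that
\begin{equation}\label{E:free}
Y_i\ind_{O(s_i)N_s}O(s)Y_1\dots Y_{i-1}.
\end{equation}
To check (b), let $t\in W(s_i)$ and $Z=\bigcup\{N_{t'}:t'\in W(s_i),\ t'\prec t\}$. Since $N_s\subseteq N_{s_i}$, we have $N_t\ind_{N_{t^-}N_{t^+}}O(s_i)N_sZ$. This follows from (a) for $s_i$ if $t=s_i$, and from (b) for $s_i$ otherwise. By \eqref{E:free}, $N_t\ind_{O(s_i)N_sZ}O(s)Y_1\dots Y_{i-1}$. Transitivity gives (b).
\end{proof}

Apply the last claim to $s=w$. By (A3), condition (S2) holds for $w$ too, and $N_{w^-}=N_{w^+}=A_0$. Move the whole family over $O(w)$ so that it is independent over $O(w)$ from everything constructed before. Then (a), (b) and transitivity give (S3) for all words in $W(w)$.
\end{proof}

\begin{corollary}\label{C:link}
Suppose there is a link $(a,b)$ of depth at most $k$, where $k\geq1$, with $E(a,b)$. Then $\sh(G)\leq 2k-1$. If $G$ is stable, then $\sh(G)\leq k$.
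\end{corollary}
\begin{proof}
Take a shift system for this link, with $m=2k-1$ or $m=k$ respectively. If $|s|=m+1$, then $e_s$ sends the edge $(a,b)$ to $(e_{s^-}(a),e_{s^+}(a))$. So $t\mapsto e_t(a)$ is a homomorphism $\Sh_m(\omega)\to\UU$, and Fact \ref{F:hom} applies.
\end{proof}

\section{Stable Graphs}
We now prove the conjecture for stable graphs. Throughout this section $G$ is infinite and stable, and $G^*$ is an admissible expansion in a countable language. The plan is to pass from edges to the parameters that define $E$-types, and from these parameters to generators of intersections of their hulls.

\begin{definition}
Let $\psi(y,z)$ be a formula in the graph language, with $y$ a single variable. A link $(c,c')$ with $|c|=|z|$ is a \emph{$\psi$-link} if there is $a\in\UU$ such that
\[\psi(a,c)\qquad\text{and}\qquad E(a,b)\leftrightarrow\psi(b,c')\ \text{ for all }b\in\gen{c'}.\]
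\end{definition}

\begin{lemma}\label{L:psi}
If some $\psi$-link has finite depth, then $\sh(G)<\infty$.
\end{lemma}
\begin{proof}
Let $(c,c')$ be a $\psi$-link of depth at most $k$, where $k\geq1$, with witness $a$. Apply Proposition \ref{P:stable-system} with $A_{k+1}=\gen c\cup\gen{c'}\cup\{a\}$, and put $a_t=e_t(a)$ for $|t|=k+1$.

Let $s$ be increasing of length $k+2$ and let $d=e_{s^\circ}(c)$. By (S2), $e_{s^-}$ maps $c'$ to $d$ and $\gen{c'}$ onto $N_{s^\circ}$. So $\psi(y,d)$ defines the $E$-type of $a_{s^-}$ over the model $N_{s^\circ}$. By (S1), $e_{s^+}(c)=d$, so $\psi(a_{s^+},d)$ holds. By \eqref{E:indep}, $a_{s^-}\ind_{N_{s^\circ}}a_{s^+}$. A nonforking extension of a type over a model has the same definitions, and hence $E(a_{s^-},a_{s^+})$. Thus $t\mapsto a_t$ is a homomorphism $\Sh_{k+1}(\omega)\to\UU$.
\end{proof}

Being a $\psi$-link is an infinite conjunction of conditions, so compactness alone does not let us pass to an approximation. The following lemma shows that stability does.

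\begin{lemma}\label{L:open}
Let $\varphi(x,y)$ be a stable formula, possibly with parameters, and let $B$ be a set. Let $X$ and $X_n$, for $n<\omega$, be definable sets. Say that $n$ is \emph{$\ell$-close} if $X_n$ and $X$ are consistent with the same conjunctions of at most $\ell$ formulas of the form $\varphi(x,b)$ or $\neg\varphi(x,b)$, with $b\in B$. Suppose that for every $\ell$ some $n$ is $\ell$-close.

If $\{\neg\varphi(x,b):b\in B\}$ is consistent with $X$, then it is consistent with some $X_n$.
\end{lemma}
\begin{proof}
Suppose not. For each $n$ there is a finite $B_n\subseteq B$ such that every element of $X_n$ satisfies $\varphi(x,b)$ for some $b\in B_n$. Fix $h<\omega$. Choose $n_1,\dots,n_h$ successively so that $n_j$ is $(h+\sum_{i<j}|B_{n_i}|)$-close.

For $j=h,h-1,\dots,1$ we choose $a_j\in X_{n_j}$ satisfying
\[\xi_j(x)=\bigwedge_{i<j}\ \bigwedge_{b\in B_{n_i}}\neg\varphi(x,b)\ \wedge\bigwedge_{j<i\leq h}\varphi(x,b_i),\]
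and then $b_j\in B_{n_j}$ with $\varphi(a_j,b_j)$. To see that $a_j$ exists, note first that $\xi_j$ is consistent with $X$. For $j=h$ this is the hypothesis. For $j<h$ it holds because $a_{j+1}\in X_{n_{j+1}}$ satisfies $\xi_j$ and $n_{j+1}$ is close enough. Since $n_j$ is also close enough, $\xi_j$ is consistent with $X_{n_j}$.

Now $\varphi(a_j,b_i)$ holds if and only if $i\geq j$. As $h$ was arbitrary, this contradicts stability.
\end{proof}

\begin{proposition}\label{P:fg}
Let $(c,c')$ be a $\psi$-link. There are a finite tuple $d\in\gen c\cap\gen{c'}$ and a tuple $\tilde c\equiv^*_dc$ such that $(\tilde c,c')$ is a $\psi$-link and $\gen{\tilde c}\cap\gen{c'}=\gen d$.
\end{proposition}
\begin{proof}
Let $B=\gen{c'}$. Write the countable model $\gen c\cap B$ as an increasing union of models $\gen{d_n}$, with $d_n$ finite. Choose $c_n$ so that $\tp^*(c_n/B)$ extends $\tp^*(c/\gen{d_n})$ and is finitely satisfiable in $\gen{d_n}$. Then $(c_n,c')$ is a link and $c_n\ind_{\gen{d_n}}B$.

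Also $\gen{c_n}\cap B=\gen{d_n}$. Indeed, $d_n\in\gen{c_n}$ since $c_n\equiv^*_{d_n}c$. Conversely, if $t(c_n)=b\in B$ for a term $t$, then $t(z)=b$ has a solution in $\gen{d_n}$, so $b\in\gen{d_n}$.

Let $\theta(z,w)$ be a formula in the graph language. By Lemma \ref{L:hull}, the $\theta$-type of $c$ over $B$ is definable over $\gen c\cap B$, and hence over $\gen{d_n}$ for all large $n$. For such $n$ the same formula defines the $\theta$-type of $c_n$ over $\gen{d_n}$, and so, by independence, over $B$. Thus
\[\tp_\theta(c_n/B)=\tp_\theta(c/B)\quad\text{for all large }n.\]

Put $\varphi(x,y)=\neg(E(x,y)\leftrightarrow\psi(y,c'))$, $X=\psi(\UU,c)$ and $X_n=\psi(\UU,c_n)$. For fixed $\ell$, the statements
\[\exists x\Big(\psi(x,z)\wedge\bigwedge_{i<\ell'}\pm\varphi(x,b_i)\Big)\qquad(\ell'\leq\ell,\ b_i\in B)\]
are instances over $B$ of finitely many formulas $\theta$. So all large $n$ are $\ell$-close. By Lemma \ref{L:open}, some $(c_n,c')$ is a $\psi$-link. Take $\tilde c=c_n$ and $d=d_n$.
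\end{proof}

\begin{proposition}\label{P:beth1}
Suppose $\sh(G)=\infty$. For every $\psi(y,z)$, the relation ``$(c,c')$ is a $\psi$-link'' on $G^{|z|}$ has a coloring with $2^{\aleph_0}$ colors.
\end{proposition}
\begin{proof}
For finite tuples of terms $u(z),v(z)$ of equal length, let
\[Y_{u,v}=\{c\in G^{|z|}:(u(c),v(c))\text{ is a link of infinite depth}\}.\]
By Lemmas \ref{L:beth2} and \ref{L:log}, the relation $v(c)=u(c')$ on $Y_{u,v}$ has a coloring $f_{u,v}$ with $2^{\aleph_0}$ colors. Extend $f_{u,v}$ by a constant outside $Y_{u,v}$. There are countably many pairs $(u,v)$, so $c\mapsto(f_{u,v}(c))_{u,v}$ takes at most $2^{\aleph_0}$ values. We show that it is the required coloring.

Let $(c,c')$ be a $\psi$-link in $G$, and take $d$ and $\tilde c$ from Proposition \ref{P:fg}. Choose $u,v$ with $d=v(c)=u(c')$. Then also $d=v(\tilde c)$. Let $\sigma$ be an automorphism of $\UU^*$ with $\sigma\tilde c=c'$. It maps $u(\tilde c)$ to $v(\tilde c)$, so these two tuples form a link. Moreover, if $x,\dots,\sigma^{k+1}x\in\gen{\tilde c}$, then
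\[x,\dots,\sigma^kx\in\gen{\tilde c}\cap\sigma^{-1}\gen{\tilde c}=\sigma^{-1}\gen d=\gen{u(\tilde c)}.\]
By Lemma \ref{L:psi} the link $(\tilde c,c')$ has infinite depth, and therefore so does $(u(\tilde c),v(\tilde c))$. As $c\equiv^*c'\equiv^*\tilde c$, both $c$ and $c'$ lie in $Y_{u,v}$. Hence $f_{u,v}(c)\neq f_{u,v}(c')$.
\end{proof}

\begin{theorem}\label{T:stable}
If $G$ is a stable graph and $\chi(G)>\aleph_0$, then $\sh(G)<\infty$.
\end{theorem}
\begin{proof}
Assume $\sh(G)=\infty$. We color $G$ with countably many colors. Consider the countably many triples $\tau=(\psi,u,v)$, where $\psi(y,z)$ is a formula in the graph language and $u,v$ are $|z|$-tuples of terms in one variable. Let
\[X_\tau=\{a\in G:(u(a),v(a))\text{ is a $\psi$-link}\}.\]
By Proposition \ref{P:beth1} and Lemma \ref{L:log}, the relation $v(a)=u(b)$ on $X_\tau$ has a coloring $f_\tau:X_\tau\to\omega$.

\begin{claim}
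Suppose $a\in G$, $b\in\UU^*$, $a\equiv^*b$ and $E(a,b)$. Then there is $\tau=(\psi,u,v)$ with $a\in X_\tau$ and $v(a)=u(b)$.
\end{claim}
\begin{proof}
Let $N=\gen a\cap\gen b$, and let $\psi(y,d)$, with $d\in N$, define the $E$-type of $a$ over $N$. Write $d=v(a)=u(b)$. By Lemma \ref{L:hull} we have $a\ind_Nb$, so $E(a,b)$ gives $\psi(b,u(b))$. Since $a\equiv^*b$, it follows that $\psi(a,u(a))$ holds and that $u(a)\equiv^*u(b)=v(a)$. Finally, $\gen{v(a)}\subseteq N$. So $a$ itself witnesses that $(u(a),v(a))$ is a $\psi$-link.
\end{proof}

By the claim and compactness, for each $a\in G$ there are a formula $\theta_a\in\tp^*(a)$ and a finite set $S_a\subseteq\{\tau:a\in X_\tau\}$ such that
\[\theta_a(y)\wedge E(a,y)\ \vdash\bigvee_{(\psi,u,v)\in S_a}v(a)=u(y).\]
Give $a$ the color $(\theta_a,S_a,(f_\tau(a))_{\tau\in S_a})$. There are countably many such colors. Suppose that adjacent $a,b\in G$ have the same color. Then $\theta_a(b)$ holds, so $v(a)=u(b)$ for some $\tau=(\psi,u,v)\in S_a=S_b$. Both vertices lie in $X_\tau$, and so $f_\tau(a)\neq f_\tau(b)$, a contradiction.
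\end{proof}

\begin{remark}
The hypothesis cannot be weakened to $\chi(G)\geq\aleph_0$, as the familiar polarity graphs show. Join distinct $(x,y),(x',y')\in\overline{\mathbb F}_p^{\,2}$ when $y+y'=xx'$. This graph is $\omega$-stable and has no $4$-cycle, so $\sh=\infty$. Over $\mathbb F_q$, the matrix $A$ of the relation $y+y'=xx'$ satisfies $A^2=qI+J-B$, where $J$ is the all-ones matrix and $B$ is the matrix of the relation $x=x'$. Its nontrivial eigenvalues therefore have absolute value at most $\sqrt q$. A set $S\subseteq\mathbb F_q^2$ with no edges then satisfies $|S|^2/q-\sqrt q\,|S|\leq|S|$. So $\chi\geq q/(\sqrt q+1)$ for every power $q$ of $p$.
\end{remark}

\section{Simple Graphs}
Section \ref{S:links} already extends the theorem of \cite{HKS2} to simple theories.

\begin{theorem}\label{T:simple}
If $G$ is a simple graph and $\chi(G)>\beth_2(\aleph_0)$, then $\sh(G)<\infty$.
\end{theorem}
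\begin{proof}
Take an admissible expansion in a countable language. Assign to each vertex its $\LL^*$-type together with its color from Lemma \ref{L:beth2}. Some two adjacent vertices receive the same value, and they form a link of finite depth. Apply Corollary \ref{C:link}.
\end{proof}

Whether $\chi(G)>\aleph_0$ suffices depends on set theory. A set $H$ is \emph{homogeneous} for a function $F$ on $[\kappa]^{<\omega}$ if $F$ is constant on each $[H]^r$. We write $\kappa\to(\omega)^{<\omega}_\lambda$ if every $F:[\kappa]^{<\omega}\to\lambda$ has an infinite homogeneous set. The \emph{$\omega$-Erd\H{o}s cardinal} is the least $\kappa$ with $\kappa\to(\omega)^{<\omega}_2$, if there is one.

\begin{fact}[{Silver, see \cite[Section 7]{Kan}}]\label{F:silver}
The $\omega$-Erd\H{o}s cardinal $\kappa$ is inaccessible, and $\kappa\to(\omega)^{<\omega}_\lambda$ for all $\lambda<\kappa$.
\end{fact}

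\subsection{The Conjecture in the Constructible Universe}
The next lemma is a form of the known connection in $\mathbf L$ between free subsets and Erd\H{o}s cardinals; see \cite{DP}. We include a proof.

\begin{lemma}\label{L:dcc}
Assume $\mathbf V=\mathbf L$, and let $\nu$ be an infinite cardinal with $\nu\not\to(\omega)_2^{<\omega}$. Then some algebra on $\nu$ with countably many operations has no infinite strictly descending chain of subalgebras.
\end{lemma}
\begin{proof}
Let $F:[\nu]^{<\omega}\to2$ be the $<_{\mathbf L}$-least function with no infinite homogeneous set. Both $\nu$ and $F$ are definable without parameters in $L_{\nu^+}$. Take as operations all functions $\nu^r\to\nu$ that are so definable. For a subalgebra $C$, the Skolem hull $H(C)$ of $C$ in $L_{\nu^+}$ then satisfies $H(C)\cap\nu=C$.

Suppose $C_0\supsetneq C_1\supsetneq\cdots$ are subalgebras. By condensation there are isomorphisms $\pi_n:L_{\alpha_n}\to H(C_n)$. The ordinals $\alpha_n$ do not increase, so $\alpha_n=\alpha_{n+1}=\alpha$ for some $n$. The elementary embedding $j=\pi_n^{-1}\pi_{n+1}:L_\alpha\to L_\alpha$ fixes the definable elements $\bar\nu=\pi_n^{-1}(\nu)$ and $\bar F=\pi_n^{-1}(F)$. Since $C_n\neq C_{n+1}$, it moves some ordinal below $\bar\nu$. Let $\kappa_0$ be the least one, and put $\kappa_i=j^i(\kappa_0)$. This is a strictly increasing sequence below $\bar\nu$.

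For $l\leq i_1<\dots<i_r$ and all finite $u\subseteq\kappa_l$ we have
\[\bar F(u\cup\{\kappa_{i_1},\dots,\kappa_{i_r}\})=\bar F(u\cup\{\kappa_{i_1+1},\dots,\kappa_{i_r+1}\}).\]
For $l=0$ this holds because $j(u)=u$. The general case follows by applying $j^l$ to the statement, quantified over $u$, for $l=0$. So in an increasing tuple of the $\kappa_i$ we may raise all indices in a final segment by one without changing $\bar F$. Every such tuple arises from an initial segment of $(\kappa_i)_i$ by these moves. Hence $\{\pi_n(\kappa_i):i<\omega\}$ is homogeneous for $F$, a contradiction.
\end{proof}

\begin{theorem}\label{T:L}
Assume $\mathbf V=\mathbf L$ and that there is no $\omega$-Erd\H{o}s cardinal. If $G$ is a simple graph and $\chi(G)>\aleph_0$, then $\sh(G)<\infty$.
\end{theorem}
\begin{proof}
Take an admissible expansion in a countable language that includes the operations of Lemma \ref{L:dcc}. By Lemma \ref{L:edge} there is a link $(a,\sigma a)$ with $a\in G$ and $E(a,\sigma a)$. The sets $C_k=\{x:x,\dots,\sigma^kx\in\gen a\}$ form a descending chain of substructures of $G^*$, so $C_k=C_{k+1}=C$ for some $k\geq1$. Then $\sigma C\subseteq C$. The chain $(\sigma^iC)_i$ must stabilize as well, so $\sigma C=C$. As $C$ is well-ordered, $\sigma$ fixes it pointwise. Thus the link has depth at most $k$, and Corollary \ref{C:link} applies.
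\end{proof}

The assumptions of Theorem \ref{T:L} hold if $\mathbf V=\mathbf L$ and there is no inaccessible cardinal, so they are consistent relative to ZFC.

\subsection{A Counterexample from an Erd\H{o}s Cardinal}

\begin{theorem}\label{T:erdos}
If there is an $\omega$-Erd\H{o}s cardinal, then there is a simple graph $G$ with $\chi(G)=2^{\aleph_0}$ and $\sh(G)=\infty$.
\end{theorem}
\begin{proof}
Take two sorts $V$ and $X$, a relation $R\subseteq V^2$, and for $i<\omega$ functions $\pi_i:V\to X$ and predicates $P_i\subseteq V$. Let $\LL_n$ be the sublanguage with $R$ and the symbols of index at most $n$. For $a,b\in V$, let $\Delta(a,b)$ be the least $i$ such that $P_i$ separates $a$ from $b$, or $\omega$ if there is none. Let $T_0$ be the universal theory saying that $\pi_i(a)\neq\pi_j(a)$ for $i\neq j$, and that for each $i<\omega$,
\[R(a,b)\wedge i\leq\Delta(a,b)\implies\pi_i(b)=\pi_{i+1}(a).\]
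The relation $R$ is irreflexive. The \emph{graph of} a model of $T_0$ is $V$ with the symmetric closure of $R$.

Models of $T_0$ can be \emph{glued}: if any two members of a family of models intersect in a common, possibly empty, substructure, then their union is a model extending them all. In particular $T_0$ has amalgamation.

\begin{claim}
Every existentially closed model $M$ of $T_0$ has a simple theory.
\end{claim}
\begin{proof}
We first eliminate quantifiers. Let $\varphi(x,\bar y)\in\LL_n$ be quantifier-free. Let $Q$ be the set of quantifier-free types of tuples $\bar b$ such that $\varphi(a,\bar b)$ holds for some $a$ in some model $B$ of $T_0$. By compactness $Q$ is closed in the space of quantifier-free types consistent with $T_0$. We show that it is open. Fix such $a,\bar b$, with $B$ generated by them. If $a$ is an entry of $\bar b$ or is of sort $X$, then the quantifier-free $\LL_n$-type of $\bar b$ gives a neighborhood inside $Q$.

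Otherwise choose $N>n$ above all finite values $\Delta(a,b)$ with $b\in\bar b\cap V$, and change the truth value of $P_N(a)$. None of the values $\Delta(a,b)$ increases, and all are now at most $N$. So $B$ is still a model of $T_0$ satisfying $\varphi(a,\bar b)$. Let $\bar b'$, in a model of $T_0$, have the same quantifier-free $\LL_{N+1}$-type as $\bar b$. Adjoin a new vertex $a'$ with the predicates of $a$, related by $R$ to $\bar b'$ as $a$ is to $\bar b$, and to nothing else. If $i\leq N+1$ and $\pi_i(a)=t(\bar b)$ for an $\LL_{N+1}$-term $t$, put $\pi_i(a')=t(\bar b')$. Let all other $\pi_i(a')$ be distinct new elements. The result is a model of $T_0$ satisfying $\varphi(a',\bar b')$. Hence $Q$ is open.

So $Q$ is defined by a quantifier-free formula, which by amalgamation and existential closedness is equivalent in $M$ to $\exists x\,\varphi$. Thus $\Th(M)$ eliminates quantifiers. These equivalences also show, one element at a time, that any small model of $T_0$ extending a substructure of the monster model of $\Th(M)$ embeds into the monster model over that substructure.

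Now let $A$ be a finitely generated substructure of the monster model and $B$ any small substructure. It suffices to show that $\tp(A/B)$ does not divide over the countable set $C=A\cap B$. Let $(B_i)_{i<\omega}$ be $C$-indiscernible with $B_0=B$. For each $i$ form a copy $A'\cup B_i$ of the structure $A\cup B$, using one fixed set $A'\setminus C$ of new elements. By indiscernibility, an element of $B_i\cap B_j$ has the same position in both enumerations, so the copies agree on their intersections. Glue them together with the substructure $\bigcup_iB_i$, and embed the result over $\bigcup_iB_i$. By quantifier elimination $A'B_i\equiv AB$ for all $i$, as required.
\end{proof}

Let $\kappa$ be the $\omega$-Erd\H{o}s cardinal. Define $M_0\models T_0$ as follows. The sort $X$ is $\kappa$. The sort $V$ consists of the pairs $(p,\bar x)$ with $p\in\{0,1\}^\omega$ and $\bar x\in\kappa^\omega$ strictly increasing. Put $\pi_i(p,\bar x)=x_i$, let $P_i(p,\bar x)$ hold when $p(i)=1$, and let $R$ hold whenever the axioms allow it. Let $G$ be the graph of an existentially closed extension $M$ of $M_0$. By the claim $G$ is simple.

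In any model of $T_0$, the predicates $P_i$ split $V$ into at most $2^{\aleph_0}$ classes. Inside one class, $R(a,b)$ implies $\pi_i(b)=\pi_{i+1}(a)$ for all $i$, so the class is $2$-colorable by Lemma \ref{L:bip}. Thus the graph of any model of $T_0$ has chromatic number at most $2^{\aleph_0}$. If $\sh(G)=n$ were finite, then by compactness every $\Sh_n(\lambda)$ would be a subgraph of the graph of an elementary extension of $M$. This contradicts Fact \ref{F:EH}, so $\sh(G)=\infty$.

Finally, suppose $f$ colors the graph of $M_0$ with $\mu<2^{\aleph_0}$ colors. For a finite increasing sequence $s$ from $\kappa$, let
\[F(s)=\{(p\restriction|s|,f(p,\bar x)):(p,\bar x)\in V,\ \bar x\text{ extends }s\}.\]
By Fact \ref{F:silver}, $F$ has fewer than $\kappa$ values, and there is a homogeneous increasing sequence $\bar x\in\kappa^\omega$. Choose $p\neq q$ with $f(p,\bar x)=f(q,\bar x)=\gamma$, and let $n$ be the first place where $p$ and $q$ differ. Then
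\[(q\restriction(n+1),\gamma)\in F(x_0,\dots,x_n)=F(x_1,\dots,x_{n+1}).\]
So some vertex $(q',\bar y)$ of color $\gamma$ has $q'\restriction(n+1)=q\restriction(n+1)$ and $y_i=x_{i+1}$ for $i\leq n$. It is adjacent to $(p,\bar x)$, a contradiction.
\end{proof}

\section{NIP Graphs}
For NIP graphs there is a counterexample in ZFC. The construction is a transfinite relative of Burling's graphs \cite{Bur}. The idea of excluding shift graphs by forbidding two directed paths with the same ends goes back to \cite{HK}.

A \emph{meet-tree} is a partial order with binary infima $x\wedge y$ in which the elements below any given element form a chain. Finite meet-trees form a Fra\"iss\'e class with strong amalgamation; see \cite[Section 2.3.1]{Sim} and \cite[Section 5.9]{KSW}. Call a meet-tree $M$ with a function $g:M\to M$ \emph{rich} if it satisfies the following first order scheme.
\begin{itemize}
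\item[(R)] For every finite meet-closed $A\subseteq M$, finite meet-tree $B\supseteq A$ and partial function $h:B\setminus A\to B$, there is a meet-tree embedding $e:B\to M$ over $A$ with $g(e(x))=e(h(x))$ for all $x$ in the domain of $h$.
\end{itemize}
Rich structures exist. On the Fra\"iss\'e limit, build $g$ from finite partial functions and meet the countably many requirements in turn. Strong amalgamation lets $e(B\setminus A)$ avoid the current domain of $g$.

\begin{lemma}\label{L:NIP}
Every rich structure is NIP.
\end{lemma}
\begin{proof}
Let $M$ be rich and $\aleph_1$-saturated, and let $A\subseteq B$ be countable substructures of $(M,\wedge,g)$. Any embedding $A\to M$ extends to $B$. Indeed, a finite part of the diagram of $B$ concerns a finite meet-closed set $B_0$. Equations $g(x)=y$ with $x\in A$ are already preserved, and the rest is handled by (R) for $B_0\cap A\subseteq B_0$. So $\Th(M)$ eliminates quantifiers.

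Adjoining a point $x$ to a nonempty finite meet-closed set $S$ and closing under meets adds at most two points, namely $x$ and $\max_{s\in S}(x\wedge s)$. There are $O(|S|)$ such extensions up to isomorphism over $S$. For finite $A$, let $A^{(0)}$ be its meet-closure and let $A^{(i+1)}$ be the meet-closure of $A^{(i)}\cup g(A^{(i)})$. By induction, for any element $a$,
\[|A^{(i)}|\leq2\cdot4^i|A|\qquad\text{and}\qquad|(Aa)^{(i)}\setminus A^{(i)}|\leq2\cdot4^i.\]

Let $\varphi(x,\bar y)$ be quantifier-free, with $x$ a single variable and with $g$ nested at most $r\geq1$ times. The $\varphi$-type of $a$ over $A$ is determined by the meet-tree $(Aa)^{(r)}$ up to isomorphism over $A^{(r)}$, together with the position of $a$ and the restriction of $g$ to $(Aa)^{(r-1)}\setminus A^{(r-1)}$. By the bounds above, the number of possibilities is polynomial in $|A|$. So $\varphi$ is NIP, and it is enough to check formulas of this form.
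\end{proof}

\begin{theorem}\label{T:NIP}
For every infinite cardinal $\mu$ there is an NIP graph $G$, with a stable edge relation, such that $\chi(G)>\mu$ and $\sh(G)=\infty$.
\end{theorem}
\begin{proof}
Let $\lambda=2^\mu$ and let $M$ be rich and $\lambda^+$-saturated. On $V=\{x:x<g(x)\}$ define a directed graph $D$ by
\[x\to y\iff x<y<g(x)\ \text{ and }\ g(x)\wedge g(y)=y.\]
We use the following property of meet-trees:
\begin{equation}\label{E:cone}
\text{if }y<y'\leq z\text{ and }y'\wedge g(y)=y,\text{ then }z\wedge g(y)=y.
\end{equation}

\begin{claim}
There is at most one directed walk between any two vertices of $D$.
\end{claim}
\begin{proof}
Walks increase in the tree order. So it is enough to show that if $x\to y$ and $x\to y'$ with $y\neq y'$, then no $z$ is reachable from both $y$ and $y'$. Both lie below $g(x)$, so we may assume $y<y'$, and then $y'\wedge g(y)=y$. If $z$ is reachable from $y'$, then $z\neq y$, and $z\wedge g(y)=y$ by \eqref{E:cone}. If $z\neq y$ is reachable from $y$ with first step $y\to y''$, then $z\wedge g(y)\geq y''>y$.
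\end{proof}

\begin{claim}
$D$ has no coloring with $\lambda$ colors.
\end{claim}
\begin{proof}
Suppose there is one. By saturation, chains of size at most $\lambda$ have upper bounds. Go through the colors one at a time, and whenever possible move up to a node above which the current color does not occur. This gives a node $r$ such that every color occurring above $r$ occurs above every $r'\geq r$. List these colors as $(\gamma_\alpha)_{\alpha<\delta}$, with $\delta\leq\lambda$.

Start with $z_0>r$. Given $z_\alpha$, choose $y_\alpha>z_\alpha$ in $V$ of color $\gamma_\alpha$, and then $z_{\alpha+1}>y_\alpha$ with $z_{\alpha+1}\wedge g(y_\alpha)=y_\alpha$. Take upper bounds at limit stages. By \eqref{E:cone}, $z_\delta\wedge g(y_\alpha)=y_\alpha$ for all $\alpha<\delta$. By (R) there is $x$ with $r<x<z_0$ and $g(x)=z_\delta$. Then $x\in V$ has some color $\gamma_\alpha$, but $x\to y_\alpha$.
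\end{proof}

Let the vertices of $G$ be the arcs of $D$, and join $(x,y)$ to $(y,z)$. This graph is definable in $M$, so it is NIP by Lemma \ref{L:NIP}. Its edge relation is a disjunction of equalities between coordinates, so it is stable.

Suppose $G$ has a coloring with $\mu$ colors. Assign to $y\in V$ the set of colors of the arcs entering $y$. If $x\to y$, then the color of $(x,y)$ is in the set of $y$ but not in that of $x$. This colors $D$ with $\lambda$ colors, so in fact $\chi(G)>\mu$.

Orient $G$ by $(x,y)\to(y,z)$. By the first claim, directed walks in $G$ are also determined by their ends. Suppose $\sh(G)=n<\infty$. By Ramsey's theorem, after reversing the order if necessary, there is a map $h:\Sh_n(\{1,\dots,3n+1\})\to G$ with $h(s^-)\to h(s^+)$ for all increasing $s$ of length $n+1$. Let $w=(n+1,\dots,2n+1)$. Slide a window of length $n$ along each of the two sequences
\[(1,\dots,n)^\frown w^{\pm\,\frown}(2n+2,\dots,3n+1).\]
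Applying $h$ gives two directed walks with the same ends. They coincide, so $h(w^-)=h(w^+)$. But these two vertices are adjacent, a contradiction.
\end{proof}

\section{Quantitative Bounds}
We end by bounding $\sh(G)$ in terms of $|G|$ and $\chi(G)$. The case $k=1$ of the next theorem is \cite[Proposition 3.2]{HKS3}.

\begin{theorem}\label{T:quant}
Let $\mu$ be infinite and $1\leq k<\omega$. Let $G$ be a simple graph with $|G|\leq\beth_k(\mu)$ and $\chi(G)>\mu$. Then $\sh(G)\leq2k-1$. If $G$ is stable, then $\sh(G)\leq k$.
\end{theorem}
\begin{proof}
Let $D_1$ be the relation $\neq$ on $G$. For $j\geq2$, let $D_j$ be the relation $s^+=t^-$ on injective $j$-tuples from $G$. We have $\chi(D_1)\leq\beth_k(\mu)$. Applying Lemma \ref{L:log} $k$ times, with $u(s)=s^-$ and $v(s)=s^+$, gives $\chi(D_{k+1})\leq\mu$. Take an admissible expansion with $|\LL^*|=\mu$ that has a predicate for each color class of such a coloring.

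By Lemma \ref{L:edge} there is a link $(a,\sigma a)$ with $a\in G$ and $E(a,\sigma a)$. Suppose that $x\neq\sigma x$ and that all entries of $s=(x,\dots,\sigma^kx)$ lie in $\gen a\subseteq G$. Then $s$ satisfies one of the color predicates, and $\sigma s$ satisfies the same one. But $D_{k+1}(s,\sigma s)$ holds, whereas $\Th(G^*)$ says that no color class contains a $D_{k+1}$-related pair. So the link has depth at most $k$, and Corollary \ref{C:link} applies.
\end{proof}

For stable theories this determines the largest chromatic number in each cardinality.

\begin{corollary}
Let $G$ be a stable graph and $\lambda$ an infinite cardinal. If $\sh(G)=\infty$, then every model of $\Th(G)$ has countable chromatic number. If $\sh(G)=n<\infty$, then
\[\max\{\chi(H):H\equiv G,\ |H|=\lambda\}=\min\{\mu\geq\aleph_0:\beth_{n-1}(\mu)\geq\lambda\}.\]
\end{corollary}
\begin{proof}
The first statement is Theorem \ref{T:stable}. For the second, let $\mu$ be the minimum on the right. Every $H\equiv G$ of size $\lambda$ has $\chi(H)\leq\mu$. This is trivial for $n=1$, and otherwise follows from Theorem \ref{T:quant} with $k=n-1$.

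By compactness and L\"owenheim--Skolem, some such $H$ contains $\Sh_n(\lambda)$. Its chromatic number is infinite by Ramsey's theorem, and it exceeds every infinite $\mu'<\mu$ by Fact \ref{F:EH}.
\end{proof}

\end{document}
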